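\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\oX}{\overline{X}}
\newcommand{\og}{\overline{\gamma}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Torically maximal hypersurfaces]{A short proof that torically maximal hypersurfaces are hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugall\'e, Mikhalkin, Risler and Shaw proved that a torically maximal
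hypersurface of dimension at least $2$ is a hyperplane in a projective space.
We give a short proof that treats all dimensions at once. It consists of
maximising monomials on the real locus and applying Pick's formula.
\end{abstract}

\maketitle

\section{Introduction}

The simple Harnack curves of \cite{Mik00} are characterised by having a totally
real logarithmic Gauss map, see \cite{PR11}. Following a proposal of
\cite{Mik01}, Brugall\'e, Mikhalkin, Risler and Shaw \cite{BMRS} studied the same
condition in higher dimensions, and found that only hyperplanes satisfy it.
The purpose of this note is to give a simpler proof of their theorem.

\medskip

Let $P=\sum_a c_az^a$ be a reduced real Laurent polynomial in $n$ variables whose
Newton polytope $\Delta\subset\R^n$ has dimension $n$. Write
$X\subset(\C^*)^n$ for its zero set, $\Tor(\Delta)$ for the toric variety of
$\Delta$, and $\oX$ for the closure of $X$ in $\Tor(\Delta)$. The real part of a
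real variety $Y$ is written $\R Y$.

\begin{defi}
The hypersurface $X$ is \emph{torically non-singular} if $P$ cuts out every torus
orbit of $\Tor(\Delta)$ transversally. That is, for every face $G$ of $\Delta$,
including $\Delta$ itself, the truncation $P_G=\sum_{a\in G}c_az^a$ and its
differential have no common zero in $(\C^*)^n$.
\end{defi}

For such a hypersurface, the \emph{logarithmic Gauss map} of \cite{Kap91} is
$$\gamma\colon X\longrightarrow\CP^{n-1},\qquad
z\longmapsto[z_1\partial_1P(z):\dots:z_n\partial_nP(z)].$$
It extends to a morphism $\og\colon\oX\to\CP^{n-1}$, as recalled in
Section~\ref{sec:gauss}.

\begin{defi}[\cite{BMRS}]
Let $X$ be torically non-singular. It is \emph{almost torically maximal} if
$\gamma^{-1}(y)\subset\R X$ for all $y\in\RP^{n-1}$ outside a subset of positive
codimension. It is \emph{torically maximal} if $\oX$ is non-singular and
$\og^{-1}(\RP^{n-1})=\R\oX$.
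\end{defi}

\begin{thm}\label{thm:main}
Let $n\ge3$, and let $X\subset(\C^*)^n$ be torically maximal or, more generally,
almost torically maximal with $\oX$ non-singular. Then $\Delta$ is a unimodular
simplex. In other words, $\Tor(\Delta)=\CP^n$ and $\oX$ is a hyperplane.
\end{thm}

\begin{rem}
The torically maximal case is \cite[Theorem 1.6]{BMRS}. If $\Tor(\Delta)=\CP^n$,
then $\oX$ is non-singular by transversality, so Theorem~\ref{thm:main} also
contains \cite[Theorem 1.5]{BMRS} on almost torically maximal projective
hypersurfaces. The slight gain in generality comes from Lemma~\ref{lem:almost}.
\end{rem}

We now compare the two proofs. Both start from a result of Kummer and Shamovich
\cite{KS}, which implies that $\R\oX\to\RP^{n-1}$ is a covering. Its use in this
problem is due to \cite{Shaw,BMRS}. From there, \cite{BMRS} first settles the case
$n=3$. This requires the topological description of simple Harnack curves from
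\cite{Mik00}, the Smith--Thom inequality, Khovanskii's formula for the Euler
characteristic, and a lemma on lattice simplices. The general case follows by an
induction using intersections in mod $2$ homology.

The proof below needs no Harnack curves, no Betti numbers and no induction. We
invert the covering over the sphere $S^{n-1}$ and call the resulting maps sheets.
The main new step is Proposition~\ref{prop:many}: a sheet that meets the toric
boundary meets at least $n+1$ toric divisors. Hence the lattice perimeter of a
$2$-dimensional face of $\Delta$ is at least three times its lattice area. By
Pick's formula the face is a unimodular triangle, and the theorem follows by
looking at one edge of $\Delta$. Apart from Pick's formula we quote only textbook
facts of toric and complex geometry. In particular, we prove the statement that
we need from \cite{KS}.

Some further ideas are borrowed. The observation that facets of $\Delta$ must
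intersect because hyperplanes of $\RP^{n-1}$ do appears in \cite{BMRS} in
homological form, and smoothness along an edge is used there to obtain
unimodularity, as it is here. Parametrising a hypersurface by the inverse of its
logarithmic Gauss map is the idea of the Horn uniformisation in \cite{Kap91}.
Finding critical points of a product of powers by maximising it on each chamber of
a real arrangement is a classical device, see \cite{Var95}.

\section{Real fibres of the logarithmic Gauss map}\label{sec:gauss}

In this section and the next, $X$ satisfies the hypotheses of
Theorem~\ref{thm:main}. We first fix notation and recall some standard facts, see
\cite{Ful93} and \cite[Section 3.2]{Mik00}.

For a face $G$ of $\Delta$, let $T_G\subset\Tor(\Delta)$ be the closure of the
corresponding orbit, and let $L_G\subset\R^n$ be the linear space parallel to $G$.
The volume $\Vol(G)$ is normalised so that unimodular simplices have volume $1$.
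For a facet $F$, we regard the primitive inward normal $\nu_F$ as a linear form on
$\R^n$ with kernel $L_F$. The divisor of a monomial $z^u$ is
$\sum_F\nu_F(u)\,T_F$.

The hypersurface $\oX$ avoids the orbits of vertices and meets the orbit of every
edge. It is a non-singular Cartier divisor, so $\Tor(\Delta)$ is non-singular at
its points. The smoothness criterion for toric varieties therefore gives:
\begin{enumerate}
\item[(S)] Every edge $E$ lies in exactly $n-1$ facets, and their normals form a
basis of the lattice dual to $\Z^n/(\Z^n\cap L_E)$. In particular, any $k$ of
these facets intersect in a face of dimension $n-k$.
\end{enumerate}
By transversality, $\oX\cap T_G$ is non-singular of dimension $\dim G-1$ whenever
$\dim G\ge1$.

The polynomials $P$ and $z_i\partial_iP$ are sections of the ample line bundle
$\cL$ on $\Tor(\Delta)$ defined by $\Delta$. On the orbit of $G$ only the
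monomials of $G$ survive. So if $v$ is a vertex of $G$, then at a point of $\oX$
in this orbit the vector $(z_i\partial_iP)_i$ equals
$$\sum_{a\in G}c_az^a\,a=\sum_{a\in G}c_az^a\,(a-v)\ \in L_G\otimes\C,$$
and it is non-zero since $X$ is torically non-singular. Thus these sections define
the morphism $\og$, and $\og^*\mathcal O(1)=\cL|_{\oX}$. For $\dim G\ge 1$, the
morphism $\og$ restricts to a map
\begin{equation}\label{eq:degree}
\oX\cap T_G\longrightarrow\mathbb P(L_G\otimes\C)
\quad\text{of degree}\quad \cL^{\dim G}\cdot T_G=\Vol(G).
\end{equation}

\begin{lem}\label{lem:almost}
We have $\og^{-1}(\RP^{n-1})=\R\oX$.
\end{lem}

\begin{proof}
Since $\og^*\mathcal O(1)$ is ample, $\og$ has finite fibres. As a holomorphic map
between manifolds of the same dimension, it is therefore open. Hence
$\og(\oX\setminus\R\oX)\cap\RP^{n-1}$ is open in $\RP^{n-1}$. This set lies in the
union of the hyperplanes $\mathbb P(L_F)$ and of a subset of positive codimension,
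so it is empty.
\end{proof}

The next lemma is a case of \cite[Theorem 2.19]{KS}. As in that paper, the proof
pulls back a curve transverse to the image of the differential.

\begin{lem}\label{lem:unram}
The differential of $\og$ is invertible at every point of $\R\oX$.
\end{lem}

\begin{proof}
Put $m=n-1$. In real local coordinates, $\og$ is a holomorphic germ
$h\colon(\C^m,0)\to(\C^m,0)$ with $h^{-1}(\R^m)\subset\R^m$. Suppose that $d_0h$
is not invertible, and choose $v\in\R^m$ outside its image. The germ
$h^{-1}(\C v)$ is defined by $m-1$ equations, so it contains a non-constant
holomorphic arc $\varphi$ through $0$. Since $h$ has finite fibres, we can choose
the parameter so that
$$h(\varphi(t))=t^dv,\qquad \varphi(t)=t^kb+O(t^{k+1}),\qquad
b\ne0,\quad d,k\ge1.$$
Then $t^dv=t^k\,d_0h(b)+O(t^{k+1})$, and the choice of $v$ forces $d>k$. For small
$t>0$, the points $\varphi(t)$ and $\varphi(e^{i\pi/d}t)$ have real images, so
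they are real. Hence $b$ and $e^{i\pi k/d}b$ are both real, which is impossible
for $0<k<d$.
\end{proof}

\section{Sheets of torically maximal hypersurfaces}\label{sec:sheets}

Since $\R\oX$ is compact, Lemma~\ref{lem:unram} shows that
$\og\colon\R\oX\to\RP^{n-1}$ is a covering. Let $S\subset\R^n$ be the unit sphere.
A \emph{sheet} is a continuous map
$$s\colon S\longrightarrow\R\oX\qquad\text{such that}\qquad
\og(s(y))=[y]\quad\text{for all }y\in S.$$
Sheets are local diffeomorphisms. As $n\ge3$, the sphere $S$ is simply connected.
Hence for each $y\in S$ the map $s\mapsto s(y)$ is a bijection from the set of
sheets to the fibre $\og^{-1}([y])$, all of whose points are real. We say that $s$
\emph{meets} a face $G$ if $s(S)\cap T_G\neq\emptyset$.

\begin{lem}\label{lem:sheets}
Let $s$ be a sheet, and let $G$ be a proper face of $\Delta$ of positive
dimension.
\begin{enumerate}[\upshape(i)]
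\item If $s$ meets $G$, then $s^{-1}(T_G)=S\cap L_G$.
\item Exactly $\Vol(G)$ sheets meet $G$.
\item If $s$ meets distinct facets $F_1,\dots,F_k$ with $k\le n$, then their
normals are linearly independent. If $k<n$, then $F_1\cap\dots\cap F_k$ is a face
of dimension $n-k$, and $s$ meets it.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $G$ is a facet, then $s^{-1}(T_G)$ is a non-empty closed submanifold of
dimension $n-2$. By \eqref{eq:degree} it lies in the connected $(n-2)$-sphere
$S\cap L_G$, so it is the whole of this sphere. The general case follows by
intersecting over the facets that contain $G$.

(ii) Fix $y\in S\cap L_G$. By (i), the sheets meeting $G$ correspond to the points
of $\oX\cap T_G$ over $[y]$. By Lemma~\ref{lem:unram}, $[y]$ is a regular value of
the map \eqref{eq:degree}, so there are $\Vol(G)$ such points.

(iii) If the normals have no common zero on $S$, then $k=n$ and they are
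independent. If they have a common zero $y\in S$, then $s(y)$ lies in every
$T_{F_i}$ by (i). So $F_1\cap\dots\cap F_k$ is a face met by $s$. It is not a
vertex, hence it contains an edge, and (S) applies.
\end{proof}

\begin{prop}\label{prop:many}
A sheet that meets one facet of $\Delta$ meets at least $n+1$ facets.
\end{prop}

\begin{proof}
Suppose that the facets met by $s$ are $F_1,\dots,F_k$, with $1\le k\le n$. Their
normals $\nu_1,\dots,\nu_k$ are independent by Lemma~\ref{lem:sheets}, and
$$U=s^{-1}(X)=\{y\in S:\ \nu_1(y)\cdots\nu_k(y)\ne0\}$$
has $2^k$ connected components. For $u\in\R^n\setminus\{0\}$, consider the
positive function
$$f_u=\bigl(|z_1|^{u_1}\cdots|z_n|^{u_n}\bigr)\circ s$$
on $U$. It has the following two properties.
\begin{enumerate}[(a)]
\item Its only possible critical points are $\pm u/|u|$. Indeed, $d\log f_u$ is
the pull-back of $\sum u_i\,dz_i/z_i$, while the tangent space of $\R X$ at $s(y)$
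is the kernel of $\sum y_i\,dz_i/z_i$, because $\gamma(s(y))=[y]$.
\item Near any point of $S$, it is the product of a positive continuous function
and of $\prod_j|t_j\circ s|^{\nu_j(u)}$, where $t_j$ is a local equation of
$T_{F_j}$. For $u\in\Z^n$ this is the formula for the divisor of $z^u$, and the
general case follows because $\log f_u$ is linear in $u$.
\end{enumerate}

Choose any $w\in\R^n$ with $\nu_j(w)>0$ for all $j$. By (b), $f_w$ tends to $0$ at
the boundary of $U$, so it attains a maximum on each component of $U$. By (a)
there are at most two components. Hence $k=1$, the components are the hemispheres
$U_\pm=\{\pm\nu_1>0\}$, and the maximum of $f_w$ on $U_\pm$ is attained at
$\pm w/|w|$.

Now take $u\in S$ with $\nu_1(u)=0$. By (b), $f_u$ extends to a positive
continuous function on $S$. For $\epsilon>0$, the previous paragraph applies to
$u+\epsilon w$ in place of $w$. Put
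$y_\epsilon=(u+\epsilon w)/|u+\epsilon w|$. For $y\in U_\pm$ we get
$$f_u(y)\,f_w(y)^\epsilon=f_{u+\epsilon w}(y)\le f_{u+\epsilon w}(\pm y_\epsilon)
\le f_u(\pm y_\epsilon)\,(\max f_w)^\epsilon .$$
Letting $\epsilon\to0$ gives $f_u\le f_u(\pm u)$ on $U_\pm$, and hence on its
closure. Each closed hemisphere contains both $u$ and $-u$, so
$$f_u(u)=f_u(-u)=\max_S f_u .$$
The same holds with $-u$ in place of $u$. Since $f_{-u}=1/f_u$, the value $f_u(u)$
is also the minimum of $f_u$. Thus $f_u$ is constant, which contradicts (a).
\end{proof}

\begin{prop}\label{prop:triangle}
Every $2$-dimensional face $G$ of $\Delta$ is a unimodular triangle.
\end{prop}

\begin{proof}
By (S), the face $G$ lies in exactly $n-2$ facets. By
Proposition~\ref{prop:many}, a sheet meeting $G$ meets at least three other
facets. By Lemma~\ref{lem:sheets}(iii), each of these cuts $G$ in an edge met by
the sheet, and the three edges are distinct by (S). Count the pairs formed by an
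edge $E$ of $G$ and a sheet meeting $E$. Lemma~\ref{lem:sheets}(ii) gives
$$3\Vol(G)\ \le\ \sum_{E\subset G}\Vol(E)\ =\ \Vol(G)+2-2I,$$
where $I$ is the number of interior lattice points of $G$ and the equality is
Pick's formula. Hence $\Vol(G)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an edge $E=[v_0,v_n]$ of $\Delta$, and let $F_1,\dots,F_{n-1}$ be the facets
containing it. For $1\le i\le n-1$, the face $G_i=\bigcap_{j\ne i}F_j$ is a
unimodular triangle by Proposition~\ref{prop:triangle}. Let $v_i$ be its third
vertex. The class of $v_i-v_0$ in $\Z^n/(\Z^n\cap L_E)$ is primitive, and
$\nu_{F_j}$ vanishes on it for $j\neq i$. By (S), these $n-1$ classes form a
basis. As $v_n-v_0$ is primitive too, the points $v_0,\dots,v_n$ span a unimodular
simplex $\Sigma\subset\Delta$. The facet $F_i$ contains all vertices of $\Sigma$
except $v_i$.

By Lemma~\ref{lem:sheets}(ii), some sheet meets $E$. It meets
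$F_1,\dots,F_{n-1}$, and by Proposition~\ref{prop:many} it meets two further
facets. Neither of these contains $E$, and each cuts every triangle $G_i$ in an
edge by Lemma~\ref{lem:sheets}(iii). So each contains $v_1,\dots,v_{n-1}$ and one
of $v_0,v_n$. We have found $n+1$ distinct facets of $\Delta$ that each contain a
facet of $\Sigma$. Therefore every facet hyperplane of $\Sigma$ supports $\Delta$,
and $\Delta=\Sigma$.
\end{proof}

\section{Singular examples}

A quadric surface in \cite[Section 4]{BMRS} shows that the smoothness of $\oX$
cannot be dropped from Theorem~\ref{thm:main}. Up to rescaling, it is the case
$n=3$, $d=2$ of the following family. Let $r_1,\dots,r_d$ be distinct positive
numbers, and put
$$P=z_1+\dots+z_{n-1}+p(z_n),\qquad p(t)=(t+r_1)\cdots(t+r_d).$$
The Newton polytope is a simplex of volume $d$, and $X$ is torically non-singular
because the roots of $p$ are simple.

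\begin{prop}
This hypersurface is almost torically maximal. For $n\ge3$ and $d\ge2$ its closure
$\oX$ is singular.
\end{prop}

\begin{proof}
Let $y\in\R^n$ with $\sigma=y_1+\dots+y_{n-1}\ne0$, and let
$z\in\gamma^{-1}([y])$. Then $(z_1,\dots,z_{n-1},z_np'(z_n))=\lambda y$ for some
$\lambda\in\C^*$, and $p(z_n)=-\lambda\sigma$. Hence
$$\sum_{j=1}^d\frac{z_n}{z_n+r_j}=\frac{z_np'(z_n)}{p(z_n)}=-\frac{y_n}{\sigma}\in\R.$$
The imaginary part of each summand is a positive multiple of that of $z_n$. So
$z_n$ is real, and then so are $\lambda$ and $z$. The second assertion follows from
Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{BMRS18}

\bibitem[BMRS18]{BMRS}
E.~Brugall\'e, G.~Mikhalkin, J.-J.~Risler, and K.~Shaw.
\newblock Nonexistence of torically maximal hypersurfaces.
\newblock {\em Algebra i Analiz}, 30(1):20--31, 2018;
{\em St. Petersburg Math. J.}, 30(1):15--23, 2019.
\newblock Statements are numbered as in arXiv:1506.02813.

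\bibitem[Ful93]{Ful93}
W.~Fulton.
\newblock {\em Introduction to toric varieties}.
\newblock Annals of Mathematics Studies 131, Princeton University Press, 1993.

\bibitem[Kap91]{Kap91}
M.~M. Kapranov.
\newblock A characterization of $A$-discriminantal hypersurfaces in terms of the
logarithmic Gauss map.
\newblock {\em Math. Ann.}, 290(2):277--285, 1991.

\bibitem[KS15]{KS}
M.~Kummer and E.~Shamovich.
\newblock Real fibered morphisms and Ulrich sheaves.
\newblock arXiv:1507.06760, 2015.

\bibitem[Mik00]{Mik00}
G.~Mikhalkin.
\newblock Real algebraic curves, the moment map and amoebas.
\newblock {\em Ann. of Math. (2)}, 151(1):309--326, 2000.

\bibitem[Mik01]{Mik01}
G.~Mikhalkin.
\newblock Amoebas of algebraic varieties.
\newblock arXiv:math/0108225, 2001.

\bibitem[PR11]{PR11}
M.~Passare and J.-J.~Risler.
\newblock On the curvature of the real amoeba.
\newblock In {\em Proceedings of the G\"okova Geometry-Topology Conference 2010},
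pages 129--134. Int. Press, 2011.

\bibitem[Sha15]{Shaw}
K.~Shaw.
\newblock Non-existence of hypersurfaces with real fibered logarithmic Gauss map.
\newblock arXiv:1510.00267, 2015.

\bibitem[Var95]{Var95}
A.~Varchenko.
\newblock Critical points of the product of powers of linear functions and
families of bases of singular vectors.
\newblock {\em Compositio Math.}, 97(3):385--401, 1995.

\end{thebibliography}

\end{document}
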